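\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\ce}{\mathfrak c}
\newcommand{\ka}{\mathfrak k}
\newcommand{\el}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\te}{\mathfrak t}
\newcommand{\z}{\mathfrak z}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cs}{\mathcal S}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\noindent{\Large\bf Excellent sheets, Weyl chambers, and dual pairs}
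\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

In \cite{Pa}, {\sc D.\,Panyushev} isolated a class of nilpotent elements in a
semisimple Lie algebra $\g$ whose sheets behave like the sheet of regular
elements. Let $\{e,h,f\}$ be an $\tri$-triple, $\ce$ the centre of the
centralizer $\z(h)$, and $\m=\z(\z(e,h,f))$. The triple is {\it excellent\/} if
$e$ is even and $\dim\ce=\rk\m$. The theory culminates in
\cite[Theorem 6.6]{Pa}: an excellent $e$ lies in exactly one sheet; this sheet
is smooth; it meets the slice $e+\z(f)$ in the affine space $e+\z_\m(f)$; and
that affine space contains exactly one point of each orbit in the sheet.
Sections for a larger family of sheets had been found earlier by
{\sc H.\,Rubenthaler} \cite{Ru}, without the other assertions.

The proof in \cite{Pa} combines {\sc B.\,Kostant}'s section for $\m$ with three
theorems of {\sc P.\,Katsylo} on arbitrary sheets \cite[0.1--0.3]{Ka}. The
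hardest of these says that the conjugacy of points of a sheet lying in the slice
is governed by the component group of the centralizer of $e$. Katsylo's theory
was reworked by {\sc A.\,Im\,Hof} \cite{IH}. Recent contributions include a
description of the relevant finite group in terms of the Weyl group \cite{Fr}
and a new proof for $GL_N$ \cite[5.3]{ATW}.

The purpose of this note is to prove Panyushev's theorem in full without any
of this theory. The key observation is that, since the positive part of $\g$
is obtained from $\z(h)$ by applying $\ad e$ repeatedly, {\it an element of
$\ce$ that is dominant for $\m$ is dominant for $\g$}. The question of
conjugacy then reduces to the fact that a Weyl group orbit has only one
dominant element. Component groups never appear. Apart from textbook facts on
$\tri$, parabolic subgroups and smooth morphisms, the only input is Kostant's
theorem, which \cite{Pa} uses as well. We also obtain a little more: invariant
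polynomials separate the orbits in an excellent sheet.

Section 1 contains the definitions and the statement of Kostant's theorem. In
section 2, we prove three short lemmas and deduce the main result,
Theorem~\ref{main}.

Section 3 is an independent supplement on the other general result announced
in \cite{Pa}, a criterion for a nilpotent pair to produce a dual pair
\cite[Theorem 4.3]{Pa}. That criterion is false as stated. We give a
counterexample in $\spl_{12}$ and a short proof of a corrected version.

\smallskip
We work over an algebraically closed field $\Bbbk$ of characteristic zero, and
$G$ denotes the adjoint group of $\g$. Centralizers in $\g$ are written
$\z(\,\cdot\,)$, and those in a subalgebra $\m$ are written $\z_\m(\,\cdot\,)$.
Standard facts on $\tri$-triples can be found in \cite{CM}. All references to
\cite{Pa} are to the arXiv text of April 1999, and no result of that paper is
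used in our proofs.

\section{Excellent triples}

Fix an $\tri$-triple $\{e,h,f\}$ and let $\g=\bigoplus\g(i)$ be the grading by
the eigenvalues of $\ad h$. In sections 1 and 2, $e$ is assumed to be
{\it even}, i.e., $\g(i)=0$ for odd $i$. Put
\[
\el=\g(0),\qquad \n=\g({>}0),\qquad \p=\el\oplus\n,\qquad d=\dim\el .
\]
Let $P\subset G$ be the parabolic subgroup with Lie algebra $\p$, and let
$\ce$ be the centre of $\el$. The representation theory of $\tri$ gives
\begin{equation}\label{sl2}
\g=[\g,e]\oplus\z(f),\qquad \dim\z(f)=d,\qquad
\g(2j)=(\ad e)^j\,\el\quad(j\ge 0).
\end{equation}
Set $\ka=\z(e,h,f)$ and $\m=\z(\ka)$. Both are reductive in $\g$, since this
property passes from a subalgebra to its centralizer. The algebra $\m$ contains
the triple, and it contains $\ce$ because $\ka\subset\el$.

\begin{dfn}[{\cite[6.1]{Pa}}]
The even element $e$ is {\it excellent\/} if $\dim\ce=\rk\m$.
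\end{dfn}

Suppose $e$ is excellent. As $\ce$ is commutative and consists of semisimple
elements, it is a Cartan subalgebra of $\m$. The algebra $\z_\m(h)=\m\cap\el$
centralizes $\ce$, so it equals $\ce$. Since $e$ is even,
$\dim\z_\m(e)=\dim\z_\m(h)=\rk\m$. Thus the triple is principal in $\m$
(cf.~\cite[6.2]{Pa}).

Let $\alpha_1,\dots,\alpha_s$ be the simple roots of $(\m,\ce)$ that are
positive on $h$. Each $\alpha_i(h)$ is at least $2$, and $[h,e]=2e$. Hence
\begin{equation}\label{simple}
e\in\m_{\alpha_1}\oplus\dots\oplus\m_{\alpha_s}.
\end{equation}
Let $M\subset G$ be the connected subgroup with Lie algebra $\m$, let $W_\m$
be its Weyl group, and put
\[
\ca=e+\z_\m(f).
\]

\begin{thm}[Kostant \cite{Ko}]\label{kostant}
For each $c\in\ce$, the orbit $M{\cdot}(e+c)$ meets $\ca$ in a single point
$a(c)$. The map $a:\ce\to\ca$ is onto, and its fibres are the $W_\m$-orbits.
\end{thm}

\noindent
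This is the classical theorem on principal triples, applied to $\m$. Its usual
form is that $e+\ce$ and $\ca$ consist of regular elements of $\m$, each fibre
of the adjoint quotient $\m\to\ce/W_\m$ contains a single regular orbit, the
quotient map sends $e+c$ to the class of $c$, and it is bijective on $\ca$.

\section{Excellent sheets}

Consider the sets
\[
Z=\{x\in\g\mid\dim\z(x)=d\},\qquad \Sigma=e+\z(f),\qquad
\cs=Z\cap\overline{G{\cdot}\ce}.
\]
The {\it sheets\/} containing $e$ are, by definition, the irreducible
components of $Z$ through $e$. We have $\dim\z(c)\ge d$ for all $c\in\ce$, with
equality for $c=h$. Therefore $\dim\z(x)\ge d$ on $\overline{G{\cdot}\ce}$, and
$\cs$ is the set of points of this closure whose orbits have maximal dimension.
It is irreducible and closed in $Z$, and is denoted $\cs_{\tilde h}(e)$ in
\cite{Pa}. A {\it section\/} of $\cs$ is an irreducible subvariety meeting each
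$G$-orbit in $\cs$ exactly once.

The first two lemmas hold for every even $e$.

\begin{lem}\label{slice}
{\rm (i)} If $x\in e+\g({\le}0)$, then $\g=[\g,x]+\z(f)$. In particular,
$\dim\z(x)\le d$.

{\rm (ii)} $\Sigma\cap Z\subset e+\z_\m(f)$.
\end{lem}

\begin{proof}
(i) By \eqref{sl2}, any $y\in\g(i)$ can be written as $[u,e]+v$ with
$u\in\g(i-2)$ and $v\in\z(f)$. Then $y-[u,x]-v=[u,e-x]\in\g({<}i)$, and
induction on $i$ applies.

(ii) Let $x=e+v\in\Sigma\cap Z$. The sum in (i) is then direct, by dimension.
For $k\in\ka$, the element $[k,x]=[k,v]$ lies in both summands, so it is zero.
Thus $x\in\m$, and hence $v\in\z_\m(f)$.
\end{proof}

\begin{lem}\label{parab}
$\cs=G{\cdot}(e+\ce)$.
\end{lem}

\begin{proof}
Since $[\p,\ce+\n]\subset\n$, the group $P$ preserves each affine space $c+\n$
with $c\in\ce$. Moreover,
\[
(*)\qquad \text{if $y\in c+\n$ and $\dim\z(y)\le d$, then $P{\cdot}y$ is open
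in $c+\n$,}
\]
because $\dim P{\cdot}y\ge\dim\p-d=\dim\n$. Taking $y=c$ for generic $c\in\ce$
shows that $\ce+\n\subset\overline{G{\cdot}\ce}$. The set $G{\cdot}(\ce+\n)$ is
closed, as $G/P$ is complete, so it equals $\overline{G{\cdot}\ce}$.

In particular $\dim\z(e+c)\ge d$ for all $c\in\ce$. Lemma~\ref{slice}(i) gives
the opposite inequality, so $e+\ce\subset\cs$. Conversely, each point of $\cs$
is conjugate to some $y\in(c+\n)\cap Z$. By $(*)$, the $P$-orbits of $y$ and of
$e+c$ are both open in $c+\n$. Hence they coincide.
\end{proof}

To speak of chambers over $\Bbbk$, fix a total order on $\Bbbk$ as a
$\mathbb Q$-vector space, for instance the lexicographic order for some ordered
basis. Call an element $x$ of a Cartan subalgebra {\it dominant\/} if
$\beta(x)\ge0$ for all positive roots $\beta$. As over $\mathbb R$, each Weyl
group orbit contains exactly one dominant element. Indeed, a point of the orbit
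maximizing $\sum_{\beta>0}\beta(x)$ is dominant. If $x$ is dominant, then
$\varpi(wx)\le\varpi(x)$ for every fundamental weight $\varpi$, because
$\varpi-w^{-1}\varpi$ is a sum of positive roots. If $wx$ is dominant too, then
equality holds by symmetry, and $wx=x$.

\begin{lem}\label{chamber}
Let $e$ be excellent. If $c,c'\in\ce$ are $G$-conjugate, then they are
$W_\m$-conjugate.
\end{lem}

\begin{proof}
Take a Cartan subalgebra $\te$ of $\el$, so that $\ce\subset\te$. Choose the
positive roots of $(\g,\te)$ to be those of a Borel subalgebra contained in
$\p$. A positive root $\beta$ then occurs in $\g(2j)=(\ad e)^j\el$ for some
$j\ge0$. Since $\ce$ acts trivially on $\el$, it follows from \eqref{simple}
that $\beta|_\ce$ is a sum of $j$ of the roots $\alpha_i$, repetitions allowed.
Consequently, an element of $\ce$ dominant for $\m$ is dominant for $\g$.

Using $W_\m$, we may assume that $c$ and $c'$ are dominant for $\m$, hence for
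$\g$. Being $G$-conjugate elements of $\te$, they lie in one orbit of the Weyl
group of $\g$. Thus $c=c'$.
\end{proof}

\begin{thm}[{Panyushev \cite[6.6]{Pa}}]\label{main}
Let $e$ be excellent and $\ca=e+\z_\m(f)$. Then

1. $\cs$ is smooth;

2. $\cs\cap(e+\z(f))=\ca$;

3. $\ca$ is a section of $\cs$;

4. $\cs$ is a sheet, and no other sheet contains $e$.

\noindent
Moreover, $\cs$ meets no other sheet, and $\Bbbk[\g]^G$ separates the
$G$-orbits in $\cs$.
\end{thm}

\begin{proof}
Lemma~\ref{parab} and Theorem~\ref{kostant} give $\cs=G{\cdot}\ca$. Together
with Lemma~\ref{slice}(ii), this yields
\[
\ca\subset\Sigma\cap\cs\subset\Sigma\cap Z\subset\ca .
\]
So these sets are equal, which proves part 2.

For part 3 and the claim about invariants, it remains to show that
$\Bbbk[\g]^G$ separates the points of $\ca$. The one-parameter subgroup defined
by $h$ contracts $e+c$ to $c$, so $F(a(c))=F(e+c)=F(c)$ for all
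$F\in\Bbbk[\g]^G$. If all invariants agree at $a(c)$ and $a(c')$, then the
semisimple elements $c$ and $c'$ are therefore $G$-conjugate. By
Lemma~\ref{chamber} they are $W_\m$-conjugate, whence $a(c)=a(c')$.

Finally, consider the action map $\mu:G\times\Sigma\to\g$. Its differential is
onto at each point $(1,x)$ by Lemma~\ref{slice}(i), and so everywhere by
equivariance. Thus $\mu$ is smooth, and its image is open. Hence
\[
\cs=G{\cdot}(\Sigma\cap Z)=Z\cap G{\cdot}\Sigma
\]
is open in $Z$. Being also closed and irreducible, $\cs$ is an irreducible
component of $Z$ that meets no other component. This proves part 4.

The scheme $\mu^{-1}(\cs)$ is smooth over the variety $\cs$, so it is reduced.
By part 2, it equals $G\times\ca$. Thus $\cs$ is the image of the smooth
variety $G\times\ca$ under a smooth morphism, and part 1 follows.
\end{proof}

\noindent{\bf Remarks.}
1. The ideas behind the first two lemmas are not new. Lemma~\ref{slice}(i) is
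the transversality of the Kostant--Slodowy slice \cite[7.4]{Sl}.
Lemma~\ref{slice}(ii) is an infinitesimal form of \cite[0.2]{Ka}, which
\cite{Pa} uses for the same purpose. Lemma~\ref{parab} is a case of the
description of sheets by {\sc Borho} and {\sc Kraft} \cite{BK,Bo}. The passage
from $e+\ce$ to the slice goes back to \cite{Ka,IH}; see \cite[1.4]{Bu}.
Smoothness is deduced from the slice as in \cite{Pa,IH}. The gain comes from
Lemma~\ref{chamber}. It replaces both Katsylo's conjugacy theorem and the proof
in \cite{Pa} that the full centralizer of the triple in $G$ fixes $\ca$.

2. As far as we recall, Rubenthaler's sections \cite{Ru} also come from
Kostant's section in a subalgebra having $\ce$ as a Cartan subalgebra, and from
a comparison of Weyl groups. We claim no priority for that idea. We have not
been able to consult \cite{Ru}, and rely on \cite[7.3]{Pa} for its scope. The
inclusion of excellent sheets among Rubenthaler's admissible ones is obtained
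there by comparing two classifications.

\section{Dual pairs attached to nilpotent pairs}

Let $h_1,h_2\in\g$ be commuting semisimple elements, and let $e_1,e_2$ be
commuting elements with $[h_i,e_j]=\delta_{ij}e_j$. Put $\ka_i=\z(e_i,h_i)$.
According to \cite[Theorem 4.3]{Pa}, $(\ka_1,\ka_2)$ is a {\it dual pair},
i.e., each member is the centralizer of the other, provided that

\smallskip
(a) $[\z(e_1,h_1,h_2),\z(e_2,h_1,h_2)]=0$;

(b) $\dim\z(e_1,h_1,e_2)=\dim\z(e_1,h_1,h_2)$, and likewise with the indices
exchanged.

\smallskip\noindent
These conditions are not sufficient. The following example uses the diagram
construction of Ginzburg and Elashvili--Panyushev, with the signs of
\cite[sect.\,1]{Yu}.

\begin{exa}
Let $V'$ and $V''$ have bases $v_{i,j}$ and $w_{i,j}$ indexed, respectively, by
\[
\pm\{(-1,\tfrac32),(0,\tfrac32),(0,\tfrac12)\}\quad\text{and}\quad
\pm\{(-2,\tfrac12),(-1,\tfrac12),(0,\tfrac12)\}.
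\]
Give $V=V'\oplus V''$ the symplectic form whose nonzero values on basis vectors
are $\langle v_{i,j},v_{-i,-j}\rangle=(-1)^{i+j+1/2}$ and
$\langle w_{i,j},w_{-i,-j}\rangle=(-1)^{i+j+1/2}$. Let $h_1,h_2$ multiply a
basis vector by $i,j$. Let $e_1,e_2$ raise $i,j$ by one, the result being zero
if the new index is absent. These operators lie in $\g=\spl(V)=\spl_{12}$ and
satisfy the required relations, with $e_1e_2=e_2e_1=0$.

Write $\g=\spl(V')\oplus\spl(V'')\oplus\Hom(V',V'')$, identifying
$\varphi\in\Hom(V',V'')$ with $\varphi-\varphi^*$. The four centralizers split
accordingly, and the table lists a basis of each summand. Here $R_n$
(resp.\ $C_n$) stands for the $n$-dimensional space of diagonal elements that
are constant along the rows (resp.\ columns) of the diagram. Maps vanish on the
basis vectors not mentioned.
\[
\begin{array}{l|c|c|c}
 & \spl(V') & \spl(V'') & \Hom(V',V'')\\ \hline
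\z(e_1,h_1,h_2) & R_2 & R_1 & v_{0,1/2}\mapsto w_{0,1/2}\\
\z(e_1,h_1,e_2) & e_2,\ e_2^3 & e_2 & v_{0,-3/2}\mapsto w_{0,1/2}\\
\z(e_2,h_2,h_1) & C_1 & C_2 & 0\\
\z(e_2,h_2,e_1) & e_1 & e_1,\ u & 0
\end{array}
\]
The map $u$ is $w_{-2,1/2}\mapsto w_{0,1/2}$, $w_{0,-1/2}\mapsto-w_{2,-1/2}$.

The dimensions are $4,4,3,3$, so (b) holds. The elements of the third line are
diagonal and vanish on the column $i=0$, while the only non-diagonal basis
element of the first line is supported on that column. So (a) holds. However,
\[
\begin{array}{ll}
x:\ v_{-1,3/2}\mapsto w_{-1,1/2},\quad v_{0,3/2}\mapsto w_{0,1/2}
 & \text{lies in }\ka_1,\\
y:\ v_{-1,3/2}\mapsto v_{-1,3/2},\quad v_{1,-3/2}\mapsto-v_{1,-3/2}
 & \text{lies in }\ka_2,
\end{array}
\]
and $[x,y]\,v_{-1,3/2}=w_{-1,1/2}\ne0$.
\end{exa}

The argument in \cite{Pa} fails at its last step: a nonzero commutator $[x,y]$
may be killed by $\ad e_2$ although $x$ is not. Strengthening (a) repairs the
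statement.

\begin{prop}\label{dual}
If $\z(h_1,h_2)$ is a Cartan subalgebra and {\rm (b)} holds, then
$(\ka_1,\ka_2)$ is a dual pair.
\end{prop}

\begin{proof}
Since $e_2,h_2\in\ka_1$ and $e_1,h_1\in\ka_2$, it suffices to show that
$[\ka_1,\ka_2]=0$.

Grade $\ka_1$ by $\ad h_2$ and choose a basis made of homogeneous Jordan chains
for $\ad e_2$. There are $\dim\z(e_1,h_1,e_2)$ chains, of which
$\dim(\ka_1)_0$ pass through degree $0$. By (b), all of them do. Hence the
grading is integral, $\q=(\ka_1)_{\ge0}$ is generated by $(\ka_1)_0$ and $e_2$,
and $(\ad e_2)^j$ embeds $(\ka_1)_{-j}$ in $(\ka_1)_0$ for $j>0$.

The Lie algebra of the unipotent radical of $Z_G(e_1,h_1)$ is a graded ideal of
$\ka_1$. It has no component in degree $0$, since $(\ka_1)_0$ consists of
semisimple elements. It therefore has none in negative degrees, and $\q$ is a
parabolic subalgebra of $\ka_1$. A vector fixed by a parabolic subgroup of a
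connected group has a complete orbit, so it is fixed by the whole group. Thus
$\z(\ka_1)=\z((\ka_1)_0,e_2)$, and symmetrically
$\z(\ka_2)=\z((\ka_2)_0,e_1)$.

Now $(\ka_2)_0$ and $e_1$ commute with $(\ka_1)_0$ and $e_2$. Hence they
centralize $\ka_1$, which means that $\ka_1\subset\z(\ka_2)$.
\end{proof}

\noindent{\bf Remark.}
The proposition covers the principal nilpotent pairs of {\sc V.\,Ginzburg}
\cite{Gi}, for which $\dim\z(e_1,e_2)=\rk\g$. Counting chains in $\z(h_2)$ and
in $\z(e_1)$ gives
\[
\rk\g\le\dim\z(h_1,h_2)\le\dim\z(e_1,h_2)\le\dim\z(e_1,e_2)=\rk\g .
\]
So $\z(h_1,h_2)$ is a Cartan subalgebra, and all chains of $\ad e_2$ in
$\z(e_1)$ pass through degree $0$. The same is then true in the direct summand
$\ka_1$, and by symmetry (b) holds. For almost principal pairs, the hypotheses
of Proposition~\ref{dual} are stated in \cite[2.2, 2.4]{Pa}; we do not reprove
them.

\end{document}
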